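\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The sharp threshold for regularised mean field limits]{The Sharp Threshold for Regularisation of Singular Particle Systems by a Common Fractional Path}
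\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mean field particle systems whose interaction kernel is shifted along one common path $Z$, a model introduced by Harang and Mayorcas. For $Z$ a fractional Brownian motion of any Hurst parameter $H\in(0,1)$ and kernels in the Besov space $\mathcal B^\beta_{p,\infty}(\R^d)$, we determine the range of validity of the mean field limit, up to its boundary, through an explicit index $\kappa$. If $\kappa>1$, the McKean--Vlasov equation is well-posed and Lipschitz stable for arbitrary initial data and arbitrary continuous idiosyncratic noise, and independent data give the rate $N^{-1/2}$. For $p=\infty$ uniqueness holds path-by-path. If $\kappa<1$, uniqueness and the mean field limit can both fail, in every dimension. Coulomb interactions are covered for $H<1/d$.
\end{abstract}

\maketitle
\tableofcontents

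\section{Introduction}

Particle systems with a Lipschitz pairwise interaction $K$ and additive noise are well-posed and converge to a McKean--Vlasov equation \cite{Sz,Ta,CDFM}. Many kernels of physical interest are singular. Harang and Mayorcas \cite{HM} proposed to recover the Lipschitz theory by shifting the kernel along a single irregular path $Z$. This leads to the system
\begin{equation}\label{eq:PS}
\mathrm dY^i_t=\frac1N\sum_{j=1}^NK(Y^i_t-Y^j_t+Z_t)\dd t+\mathrm dB^i_t,\qquad Y^i_0=\xi^i,\qquad i=1,\dots,N,
\end{equation}
and to its limit, in which the law is taken with $Z$ frozen,
\begin{equation}\label{eq:MKV}
\mathrm dY_t=\big(K(\,\cdot\,+Z_t)*\mu_t\big)(Y_t)\dd t+\mathrm dB_t,\qquad \mu_t=\cL(Y_t),\qquad Y_0=\xi.
\end{equation}
Their main theorems concern well-posedness, Wasserstein stability and mean field convergence. They assume that the averaged field $\int_0^tK(x+Z_r)\dd r$ lies in $\mathcal C^\gamma_T\mathcal C^2$ with $\gamma>1/2$, and that $B$ is H\"older continuous of order greater than $1-\gamma$ with all moments finite. Stability also requires an independence condition on the data. For $Z$ a fractional Brownian motion (fBm) and $K$ homogeneous of degree $\sigma<0$, they state the range $H<1/(4-2\sigma)$.

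In this article we find the optimal range for fBm in the Besov scale, up to its boundary. We also remove the regularity, moment and independence assumptions on $(\xi,B)$, and we obtain a rate of convergence.

For a single equation with additive fBm and drift in $\mathcal C^\beta$, Catellier and Gubinelli \cite{CG}, building on Davie \cite{Da}, proved uniqueness when $\beta>1-\frac1{2H}$; see also \cite{GG}. Hess-Childs and Rowan \cite{HR} showed that this threshold is sharp for time dependent drifts in the plane. In dimension one it can be lowered \cite{BM}. Butkovsky, L\^e and Matsuda \cite{BLM} recently proved path-by-path uniqueness for drifts in Lebesgue spaces when $H<1/2$. For autonomous drifts in $L^p$, their hypotheses amount to our condition $\kappa>1$ with $\beta=0$, together with the restriction $p\geq2Hd$ coming from Girsanov's theorem. For particles driven by independent fBms, Galeati, L\^e and Mayorcas \cite{GLM} proved propagation of chaos at rate $N^{-1/2}$ for kernels in $\mathcal C^\beta$ with $\beta>1-\frac1{2H}$. This covers Coulomb interactions for $H<\frac1{2d}$. Our method applies to their model too and extends this to $H<\frac1d$; see Proposition \ref{prop:idio}.

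We use neither Girsanov's theorem nor the estimates of \cite{HM}. Our main tool is a seminorm which measures only the unpredictable part of a process, and so ignores the idiosyncratic noise. Conditional increments of this kind, and conditioning with a delay, come from the stochastic sewing literature \cite{Le,Ge,GG}. As in \cite{BLM}, we measure the linearised drift in $q$-variation and use the John--Nirenberg inequality. We close the resulting linear estimate with an analogue for Young integrals of Emery's inequality \cite{Em}. Following Tanaka \cite{Ta} and \cite{CDFM,HM}, we treat \eqref{eq:PS} as a special case of \eqref{eq:MKV}.

\subsection{Main results}

Fix $T>0$, $d\geq1$, $H\in(0,1)$, $\beta\in\R$ and $p\in[1,\infty]$, and set
\begin{equation}\label{eq:kappa}
\kappa:=\beta+\min\Big\{\frac1{2H},\ \ \frac1{2H}+\frac d2-\frac dp,\ \ \frac1H-\frac dp\Big\}.
\end{equation}
Let $K=\sum_{j\geq0}K_j$ be the Littlewood--Paley decomposition. We write $K\in\BB^\beta_p$ if
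\[
\|K\|:=\|K_0\|_{L^\infty}+\sup_{j\geq1}2^{j\beta}\|K_j\|_{L^p}<\infty .
\]
This space contains $\mathcal B^\beta_{p,r}$ for every $r$, and it allows slow decay at infinity.

The data enter only through $w:=\xi+B$. This is an arbitrary random variable on $(\Omega,\PP)$ with values in $C_T:=C([0,T];\R^d)$, and $\nu$ is its law. Points of $\Omega$ are denoted by $u,v$. The fBm $Z$ lives on a second space $(\tilde\Omega,\sP)$, with completed natural filtration $(\cF_t)$ and conditional expectations $\E_t$. For a continuous adapted process $\psi$ with $\psi_t\in L^2(\sP)$, let $\inn\psi_{\gamma,\ell}$ be the least $M$ such that
\begin{equation}\label{eq:seminorm}
\E_{t_0}\sum_{k=1}^n\big|\psi_{t_k}-\E_{t_{k-1}}\psi_{t_k}\big|^2\leq M^2\max_k\,(t_k-t_{k-1})^{2\gamma}\quad\text{a.s.}
\end{equation}
whenever $0\leq t_0<\dots<t_n\leq T$ and $t_n-t_0\leq\ell$. This is a seminorm, and it vanishes on deterministic paths. We call $\psi$ \emph{admissible} if it is finite for some $\gamma>H$ and $\ell>0$. If $\kappa>1$ and $\psi$ is admissible, we show that the series
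\begin{equation}\label{eq:I}
\cI[\psi]_t:=\sum_{j\geq0}\int_0^tK_j(Z_r+\psi_r)\dd r
\end{equation}
converges uniformly in $t$, almost surely.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:MKV} is a jointly measurable map $Y=w+\theta:\Omega\times\tilde\Omega\to C_T$ such that each $\theta(u)$ is adapted, $\sup_u\inn{\theta(u)}_{\gamma,\ell}<\infty$ for some $\gamma>H$ and $\ell>0$, and for every $u$, $\sP$-almost surely,
\begin{equation}\label{eq:sol}
Y(u)=w(u)+\int_\Omega\cI[Y(u)-Y(v)]\,\PP(\mathrm dv).
\end{equation}
We write $\mu$ for the law of $Y$ under $\PP$, which is a random measure on $C_T$. Solutions of \eqref{eq:PS} are defined by taking $\Omega=\{1,\dots,N\}$ with the uniform measure.
\end{definition}

Let $\cW$ be the $1$-Wasserstein distance on $C_T$ for the cost $1\wedge\|x-y\|_\infty$. It metrises weak convergence. We write $\|\cdot\|_m$ for the norm of $L^m(\sP)$.

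\begin{theorem}\label{th:main}
Let $\kappa>1$ and $K\in\BB^\beta_p$. For every $w$, equation \eqref{eq:MKV} has a unique solution. If $Y'=w'+\theta'$ is the solution for another pair $(w',K')$ and $\mathsf d:=1\wedge\|w-w'\|_\infty$, then for all $m\geq2$ and $u\in\Omega$,
\begin{align}
\Big\|\sup_{t\leq T}|\theta_t(u)-\theta'_t(u)|\Big\|_m&\leq C\big(\|K-K'\|+\mathsf d(u)+\EE\,\mathsf d\big),\label{eq:stab}\\
\big\|\cW(\mu,\mu')\big\|_m&\leq C\big(\|K-K'\|+\cW(\nu,\nu')\big).\label{eq:dob}
\end{align}
The constant depends only on $T,d,H,\beta,p,m$ and $\|K\|\vee\|K'\|$. The bound \eqref{eq:dob} also holds for the cost $\|x-y\|_\infty$.
\end{theorem}

\begin{theorem}[Mean Field Approximation]\label{th:mf}
Let $\kappa>1$ and $K\in\BB^\beta_p$. For all $w^i=\xi^i+B^i\in C_T$ the system \eqref{eq:PS} has a unique solution. The empirical measures $\nu^N$ of $(w^i)$ and $\mu^N$ of $(Y^i)$ satisfy
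\[
\|\cW(\mu^N,\mu)\|_m\leq C\,\cW(\nu^N,\nu).
\]
Suppose that the $w^i$ are i.i.d.\ with law $\nu$ and independent of $Z$, and let $\bar Y^i$ solve \eqref{eq:MKV} with datum $w^i$. Then $\mu^N\to\mu$ weakly, almost surely, and for every $m\geq2$,
\begin{equation}\label{eq:rate}
\Big(\EE\,\E\sup_{t\leq T}|Y^i_t-\bar Y^i_t|^m\Big)^{1/m}\leq CN^{-1/2}.
\end{equation}
\end{theorem}

In the H\"older--Besov scale, uniqueness holds for a fixed path $Z$, without adaptedness or admissibility. Here $[\,\cdot\,]_q$ denotes the $q$-variation on $[0,T]$.

\begin{theorem}[Path-by-Path Uniqueness]\label{th:pbp}
Let $K\in\BB^\beta_\infty$ with $\beta>1-\frac1{2H}$. For almost every path $Z$, the solution of Theorem \ref{th:main} is, up to $\PP$-null sets, the only random variable $Y:\Omega\to C_T$ which satisfies \eqref{eq:sol} for $\PP$-a.e.\ $u$ and has $\EE[Y-w]_q<\infty$ for some $q<2$.
\end{theorem}

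The threshold in these three results cannot be lowered.

\begin{theorem}[Optimality]\label{th:sharp}
Let $\kappa<1$. There exist $K\in\mathcal B^\beta_{p,\infty}\cap C^\infty(\R^d;\R^d)$, a law $\nu$ with all moments finite and carried by countably many smooth paths, and $c>0$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item There are two sequences of deterministic data whose empirical measures both converge to $\nu$, such that for each index, with probability at least $1/2$, the two systems \eqref{eq:PS} have classical solutions satisfying $\cW(\mu^N,\mu'^N)\geq c$.
\item With probability at least $1/2$, equation \eqref{eq:MKV} has two distinct classical solutions, both satisfying $[Y-w]_q\leq1$ for some $q<2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hom}
Let $K\in\mathcal S'(\R^d;\R^d)$ be homogeneous of degree $\sigma<0$ and smooth away from the origin. Then Theorems \ref{th:main} and \ref{th:mf} apply if
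\[
H<\frac1{\max\{1-\sigma,\ 2-2\sigma-d\}},
\]
and Theorem \ref{th:pbp} applies if $H<1/(2-2\sigma)$.
\end{corollary}

\begin{remark}
The hypothesis of \cite{HM} is a condition on an individual path $Z$, and stability is measured there in H\"older norms. We treat typical fBm paths and use the uniform norm, and our exceptional set of paths may depend on $\nu$. This dependence is unavoidable when $B$ is unrestricted, since $B^1-B^2=-Z$ cancels the regularisation.
\end{remark}

\begin{remark}
We do not settle the endpoint $\kappa=1$, nor path-by-path uniqueness in the whole range $\kappa>1$ when $p<\infty$. Theorem \ref{th:sharp} concerns the class $\mathcal B^\beta_{p,\infty}$, and a particular kernel may behave better.
\end{remark}

\subsection{Structure and Outline}
Section \ref{sec:avg} constructs and estimates $\cI$. Section \ref{sec:wp} solves the fixed point problem and Section \ref{sec:mf} proves the rate. Sections \ref{sec:pbp} and \ref{sec:sharp} treat path-by-path uniqueness and the counterexample. Section \ref{sec:proofs} collects the proofs of the main results, and Section \ref{sec:appl} gives applications. The standard inequalities we use are stated in Appendix \ref{app}.

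\subsection{Notations}
The block $K_0$ has Fourier support in $\{|\zeta|\leq2\}$, and $K_j$ in $\{2^{j-1}\leq|\zeta|\leq2^{j+1}\}$ for $j\geq1$. We put $\tau_j:=2^{-j/H}$ and $\|X\|_{m|s}:=(\E_s|X|^m)^{1/m}$. Conditional inequalities hold almost surely, and conditional expectations depending on a parameter are taken jointly measurable. The mesh of a partition $\pi$ is $|\pi|$. For a path $x$ and an interval $I$, we write $x_I$ for the increment, $[x]_{q;I}$ for the $q$-variation, and
\[
S_n^I(x):=\Big(\sum_J|x_J|^2\Big)^{1/2},
\]
where $J$ runs over the partition of $I$ into $2^n$ equal parts.

Sections \ref{sec:avg}--\ref{sec:mf} use only two properties of $Z$. First, all $(\cF_t)$-martingales are continuous. Second, $Z_t-\E_sZ_t$ is independent of $\cF_s$ and Gaussian, with covariance $\sigma_{s,t}^2\mathrm{Id}$ and $\sigma_{s,t}\asymp(t-s)^H$ \cite{Pitt}. Convolution with its law is denoted by $P_{s,t}$.

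\section{Averaged Fields along Adapted Paths}\label{sec:avg}

In Sections \ref{sec:avg}--\ref{sec:pbp} we assume $\kappa>1$. For $p<2$, Bernstein's inequality embeds $\BB^\beta_p$ in $\BB_2^{\beta-d/p+d/2}$ without changing $\kappa$, so we may assume $p\geq2$. We fix any $\eps\in(0,1/20)$ with $\kappa\geq1+6\eps$ and set
\[
\frac1\gamma:=\frac1H-\eps,\qquad\delta:=H\eps,\qquad\frac1q:=\frac12+\delta .
\]
Then $H<\gamma\leq H(1+2\eps)$. We take $\ell\leq1$ and write $\inn\psi:=\inn\psi_{\gamma,\ell}$. Every admissible process satisfies $\inn\psi\leq1/2$ once $\eps$, and then $\ell$, are small enough. Implied constants in this section do not depend on $\ell$, $K$, $j$ or $\psi$.

\subsection{Occupation Estimates}
For $0<t-s\leq1$, let $\cR_{s,t}$ be the set of $\cF_t$-measurable $\chi\in L^2$ with $\|\chi-\E_r\chi\|_{2|r}\leq(t-r)^\gamma$ for all $r\in[s,t]$. This set is convex and stable under each $\E_r$. It contains $\psi_t$ if $\inn\psi\leq1$ and $t-s\leq\ell$. The John--Nirenberg inequality \eqref{eq:JN}, applied to the martingale $\E_\cdot\chi$, gives
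\begin{equation}\label{eq:chi}
\|\chi-\E_r\chi\|_{m|r}\lesssim_m(t-r)^\gamma .
\end{equation}
The next lemma uses a freezing argument in the spirit of \cite{Ro}. Density bounds for solutions of single fractional equations can be found in \cite{AGRT}.

\begin{lemma}\label{lem:dens}
For $\chi\in\cR_{s,t}$ and $g\geq0$, we have $\E_sg(Z_t+\chi)\lesssim(t-s)^{-Hd}\|g\|_{L^1}$.
\end{lemma}

\begin{proof}
It suffices to take $g\in C_c$ with $\|g\|_{L^1}=1$. Let $D<\infty$ be the supremum over $\chi\in\cR_{s,t}$ of the essential supremum of the left side. Put $r_k=t-2^{-k}(t-s)$, $\chi_k=\E_{r_k}\chi$ and $g_k=P_{r_{k+1},t}g$. Choose $m$ with $H(1+d/m)<\gamma$. H\"older's inequality in the convolution gives
\[
|\nabla g_k|\lesssim(t-r_k)^{-H(1+d/m)}g_k^{1-1/m}.
\]
Let $\chi_k^\rho=\chi_k+\rho(\chi_{k+1}-\chi_k)$, which belongs to $\cR_{s,t}$. Conditioning on $\cF_{r_{k+1}}$,
\[
\E_s\big[g(Z_t+\chi_{k+1})-g(Z_t+\chi_k)\big]=\int_0^1\E_s\big[\nabla g_k(\E_{r_{k+1}}Z_t+\chi^\rho_k)\cdot(\chi_{k+1}-\chi_k)\big]\dd\rho .
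\]
Moreover $\E_sg_k(\E_{r_{k+1}}Z_t+\chi_k^\rho)=\E_sg(Z_t+\chi_k^\rho)\leq D$. By H\"older's inequality and \eqref{eq:chi}, the last display is at most $CD^{1-1/m}(t-r_k)^{\gamma-H-Hd/m}$ in modulus. Since $\E_sg(Z_t+\chi_0)\lesssim(t-s)^{-Hd}$ and $\chi_k\to\chi$, summing over $k$ gives
\[
D\lesssim(t-s)^{-Hd}+D^{1-1/m}(t-s)^{-Hd/m}.
\]
This implies the claim.
\end{proof}

Put $M_j:=(1+j)2^{-j\kappa}\|K\|$. Let $f=\nabla^iK_j$ with $i\leq2$, and let $\chi_r\in\cR_{s,r}$ for $r\in(s,t]$. Then
\begin{equation}\label{eq:occ}
\|f\|_{L^\infty}\lesssim2^{ij}M_j\tau_j^{-1},\qquad\int_s^t\E_s|f(Z_r+\chi_r)|^2\dd r\lesssim\big(2^{ij}M_j\big)^2\tau_j^{-1}.
\end{equation}
The first bound is Bernstein's inequality, and it implies the second if $j=0$ or $p=\infty$. Otherwise, Jensen's inequality and Lemma \ref{lem:dens} for $g=|f|^p$ bound the integral by a constant times
\[
4^{j(i-\beta)}\|K\|^2\int_0^1(r\vee\tau_j)^{-2Hd/p}\dd r\lesssim4^{j(i-\beta)}\|K\|^2(1+j)\max\big\{1,\tau_j^{1-2Hd/p}\big\}.
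\]
Now use \eqref{eq:kappa}. The bounds with $i=1$ also hold for $f_j^*(x):=\sup_{|y|\leq2^{-j}}|\nabla K_j(x+y)|$. Indeed, $f^*_j$ is dominated by $2^j|K_j|$ convolved with a kernel of bounded $L^1$ norm.

\subsection{Construction of the Drift}

\begin{proposition}\label{prop:key}
Let $\inn\psi\leq1$ and $X=Z+\psi$. Let $i\in\{0,1\}$, and let $e$ be a deterministic measurable function with $|e|\leq1$. Put $x^j=\int_0^\cdot e_r\nabla^iK_j(X_r)\dd r$. For every $m\geq2$ and every partition $\pi$ of an interval $I=[s,t]$ with $|I|\leq\ell$,
\begin{equation}\label{eq:key}
\Big\|\Big(\sum_{J\in\pi}|x^j_J|^2\Big)^{1/2}\Big\|_{m|s}\lesssim\|K\|\,2^{j(i-1-5\eps)}\big(1\wedge|\pi|/\tau_j\big)^{1/2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:qvar}
\big\|[x^j]_{q;I}\big\|_{m|s}\lesssim\|K\|\,2^{j(i-1-4\eps)}|I|^\delta .
\end{equation}
\end{proposition}

\begin{proof}
We start with $m=2$. Write $f=\nabla^iK_j$, $F_r=e_rf(X_r)$ and $M=2^{ij}M_j$. By Cauchy--Schwarz and \eqref{eq:occ}, the left side of \eqref{eq:key} is at most $CM(|\pi|/\tau_j)^{1/2}$. This settles $j=0$. For $j\geq1$ it suffices to prove the further bound $CM(h/\tau_j)^{1/2}$, where
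\[
h:=2^{-j/\gamma}=2^{j\eps}\tau_j .
\]
Let $G_r=\E_{r-h}F_r$ for $r\geq s+h$, and $G_r=0$ otherwise. The variables $F_r-G_r$ and $F_{r'}-G_{r'}$ are orthogonal given $\cF_s$ when $|r-r'|\geq h$. Hence
\[
\E_s\sum_{J\in\pi}\Big|\int_J(F_r-G_r)\dd r\Big|^2\leq2h\int_s^t\E_s|F_r|^2\dd r\lesssim M^2h/\tau_j .
\]

To estimate $G$, put $\chi_r=\E_{r-h}\psi_r$ and $\chi_r^\rho=\chi_r+\rho(\psi_r-\chi_r)$. Since $2^jh^H=2^{j\delta}$, the bound \eqref{eq:heat} gives
\[
|\E_{r-h}f(Z_r+\chi_r)|\lesssim\exp(-c4^{j\delta})M\tau_j^{-1}\lesssim M.
\]
Therefore
\[
|G_r|\lesssim M+\int_0^1\E_{r-h}\big[|\nabla f(Z_r+\chi_r^\rho)|\,|\psi_r-\chi_r|\big]\dd\rho .
\]
Let $s'\in[s,t-h]$. Applying \eqref{eq:seminorm} to the grids $s'+a+h\mathbf N$ and integrating over $a\in[0,h)$ yields
\begin{equation}\label{eq:delay}
\E_{s'}\int_{s'+h}^t|\psi_r-\E_{r-h}\psi_r|^2\dd r\leq h^{1+2\gamma}=4^{-j}h .
\end{equation}
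By Cauchy--Schwarz and \eqref{eq:occ} for $\nabla f$, we obtain $\E_{s'}\int_{s'+h}^t|G_r|\dd r\lesssim M(h/\tau_j)^{1/2}$. The process $s'\mapsto\int_{s+h}^{s'+h}|G_r|\dd r$ is adapted, so \eqref{eq:JN} gives the same bound for $\|\int_s^t|G_r|\dd r\|_{2|s}$. This proves \eqref{eq:key} for $m=2$.

For general $m$, apply \eqref{eq:JN} to $V_r=(\sum_{J\in\pi}|x^j_{J\cap[s,r]}|^2)^{1/2}$. By the triangle inequality, its increment over $[r_1,r_2]$ is bounded by the same expression for the restriction of $\pi$ to $[r_1,r_2]$. The case $m=2$ controls the latter.

Finally, \eqref{eq:qvar} follows from \eqref{eq:dyadic} and
\begin{equation}\label{eq:levels}
\sum_{n\geq0}2^{n\delta}\big(1\wedge2^{-n}|I|/\tau_j\big)^{1/2}\lesssim(|I|/\tau_j)^\delta=2^{j\eps}|I|^\delta .\qedhere
\end{equation}
\end{proof}

In particular, the series \eqref{eq:I} converges absolutely in $q$-variation, almost surely and in every $L^m$. The sum has a better exponent than $\psi$ was assumed to have.

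\begin{proposition}\label{prop:inv}
If $\inn\psi\leq1$, then $\inn{\cI[\psi]}\lesssim\|K\|\ell^\delta$.
\end{proposition}

\begin{proof}
Normalise $\|K\|=1$. Let $(t_k)$ be a partition of $[s,t]$ with mesh $h$, where $t-s\leq\ell$. Let $Q_j^2$ be the left side of \eqref{eq:seminorm} for the process $\int_0^\cdot K_j(X_r)\dd r$, and put $R=h^{H(1-\eps)}$. By \eqref{eq:key}, the $Q_j$ with $2^{-j}<R$ sum to at most $CR^{1+5\eps}$.

Suppose $2^{-j}\geq R$, so that $\tau_j\geq R^{1/H}\geq h$. For $r\in(t_{k-1},t_k]$ put $D_r=X_r-\E_{t_{k-1}}X_r$. Conditional expectation is the best $L^2$ approximation, so
\[
Q_j^2\leq h\int_s^t\E_s|K_j(X_r)-K_j(X_r-D_r)|^2\dd r .
\]
On $\{|D_r|\leq R\}$ the difference is at most $Rf_j^*(X_r)$. By \eqref{eq:chi}, $\|D_r\|_{m|s}\lesssim_mh^H$ for all $m$. Thus the complementary event has conditional probability at most $Ch^6$, and on it we use $\|K_j\|_{L^\infty}\lesssim h^{-1}$. By \eqref{eq:occ},
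\[
Q_j\lesssim h^{1/2}R\,2^{j(1/(2H)-5\eps)}+h^2 .
\]
Since $5\eps<1/(2H)$ and $h\leq R^{1/H}$, these terms also sum to at most $CR^{1+5\eps}$. We conclude because $R^{1+5\eps}\leq h^{H(1+3\eps)}\leq\ell^\delta h^\gamma$.
\end{proof}

\begin{remark}
If also $K\in L^r+L^\infty$ for some finite $r\geq1$ with $r>Hd$, then Lemma \ref{lem:dens} shows that $\cI[\psi]$ is the Lebesgue integral $\int_0^\cdot K(Z_t+\psi_t)\dd t$. In general, \eqref{eq:stab} with a slightly smaller $\beta$ identifies our solution as the limit of those for mollified kernels.
\end{remark}

\section{Well-Posedness and Stability of the McKean--Vlasov Equation}\label{sec:wp}

\subsection{Stability of the Drift}
The following estimate has the same moment on both sides. This allows a contraction argument which is uniform in the number of particles.

\begin{lemma}\label{lem:emery}
Let $A,y$ be continuous adapted processes of finite $q$-variation on $I=[a,b]$. Suppose that $\|[A]_{q;[r,b]}\|_{2m|r}\leq c$ for all $r\in I$. Then
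\[
\Big\|\Big[\int_a^\cdot\mathrm dA_r\,y_r\Big]_{q;I}\Big\|_m\lesssim c\,\big\||y_a|+[y]_{q;I}\big\|_m .
\]
\end{lemma}

\begin{proof}
The hypothesis extends to stopping times, by approximating them from above with discrete ones and using monotone convergence. The process $y^*_t=|y_a|+[y]_{q;[a,t]}$ is continuous and increasing. For $k\in\mathbf Z$ define
\[
\sigma_k=b\wedge\inf\{t\geq a:y^*_t\geq2^k\},\qquad E_k=\{y^*_b\geq2^k\}\in\cF_{\sigma_k},\qquad a_k=[A]_{q;[\sigma_k,b]}.
\]
The path $y$ vanishes before $\inf_k\sigma_k$. Applying Young's inequality \eqref{eq:young} on each $[\sigma_k,\sigma_{k+1}]$ gives
\[
\Big[\int\mathrm dA\,y\Big]_{q;I}\lesssim\sum_k2^k\mathbf 1_{E_k}a_k\lesssim(y_b^*)^{1/2}\sup_k2^{k/2}\mathbf 1_{E_k}a_k .
\]
The $2m$-th moment of the supremum is at most $c^{2m}\sum_k2^{km}\sP(E_k)\lesssim c^{2m}\E(y_b^*)^m$. Cauchy--Schwarz completes the proof.
\end{proof}

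Fix $m\geq2$. Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_n$ of length at most $\ell$. For processes starting from zero, put
\[
\tn y:=\sum_k2^{-k}\big\|[y]_{q;I_k}\big\|_m .
\]
This norm is equivalent to $\|[y]_q\|_m$.

\begin{proposition}\label{prop:lip}
There is $\ell_0>0$, depending on $K$ only through an upper bound for $\|K\|$, such that the following holds for $\ell\leq\ell_0$. Let $w,w'\in C_T$ be deterministic, and let $\phi,\phi'$ start from zero with $\inn\phi,\inn{\phi'}\leq1$. Then $\inn{\cI[w+\phi]}\leq\frac12$ and
\begin{equation}\label{eq:lip}
\tn{\cI[w+\phi]-\cI[w'+\phi']}\leq\big(1\wedge\|w-w'\|_\infty\big)+\tfrac18\tn{\phi-\phi'} .
\end{equation}
\end{proposition}

\begin{proof}
The first claim is Proposition \ref{prop:inv}. If $\|w-w'\|_\infty\geq1$, the second follows from \eqref{eq:qvar} with $i=0$.

Otherwise, put $\psi^\rho=\rho(w+\phi)+(1-\rho)(w'+\phi')$, which satisfies $\inn{\psi^\rho}\leq1$. The $j$-th term of the difference equals
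\[
\int_0^1\int_0^\cdot\nabla K_j(Z_r+\psi_r^\rho)\big((w-w')_r+(\phi-\phi')_r\big)\dd r\dd\rho .
\]
For the part containing $w-w'$ we use \eqref{eq:qvar} with $i=1$ and a deterministic weight. For the other part we use Lemma \ref{lem:emery}, whose hypothesis is again \eqref{eq:qvar}. After summing over $j$, the $L^m$ norm of the $q$-variation of the difference on $I_k$ is at most
\[
C\|K\|\ell^\delta\Big(\|w-w'\|_\infty+\sum_{l\leq k}\big\|[\phi-\phi']_{q;I_l}\big\|_m\Big).
\]
Take $C\|K\|\ell_0^\delta\leq1/16$, multiply by $2^{-k}$ and sum over $k$.
\end{proof}

\subsection{McKean--Vlasov Fixed Point}

\begin{theorem}\label{th:fp}
Equation \eqref{eq:MKV} has a unique solution. It satisfies $\inn{\theta(u)}\leq1/2$ for small $\ell$, and $\sup_u\|[\theta(u)]_q\|_m<\infty$ for all $m$. In the notation of Theorem \ref{th:main},
\[
\tn{\theta(u)-\theta'(u)}\lesssim\|K-K'\|+\mathsf d(u)+\EE\,\mathsf d .
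\]
\end{theorem}

\begin{proof}
Let $\ell\leq\ell_0$. Let $\mathcal A$ be the set of jointly measurable $\theta$ such that each $\theta(u)$ is continuous and adapted, starts from zero and has $\inn{\theta(u)}\leq1/2$, and such that $\sup_u\tn{\theta(u)}<\infty$. Define
\[
\Phi\theta(u):=\int_\Omega\cI\big[w(u)-w(v)+\theta(u)-\theta(v)\big]\,\PP(\mathrm dv).
\]
By \eqref{eq:qvar}, Proposition \ref{prop:lip} and Minkowski's inequality, $\Phi$ maps $\mathcal A$ to itself. It contracts the norm $\sup_u\tn{\theta(u)}$ by the factor $1/4$. The Picard iterates therefore converge, almost surely for each $u$. The limit is jointly measurable, and it lies in $\mathcal A$ because \eqref{eq:seminorm} is preserved under $L^2$ limits.

Any two solutions belong to $\mathcal A$ once $\eps$ and $\ell$ are small, the bound on $\tn{\theta(u)}$ coming from \eqref{eq:sol} and \eqref{eq:qvar}. So they coincide. In particular, the solution does not depend on $m$, $\eps$ or $\ell$.

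Put $D(u)=\tn{\theta(u)-\theta'(u)}$, which is bounded. The map $\cI$ is linear in $K$, so \eqref{eq:qvar} for $K-K'$ and \eqref{eq:lip} give
\[
D(u)\leq C\|K-K'\|+\mathsf d(u)+\EE\,\mathsf d+\tfrac18\big(D(u)+\EE D\big).
\]
Integrating in $u$ bounds $\EE D$, and substituting back bounds $D(u)$.
\end{proof}

Let $\bar\theta$ be the solution on the space $(C_T,\nu)$, with the identity as datum. By uniqueness, $\theta=\bar\theta\circ w$ whenever $w$ has law $\nu$. Hence $\mu$ depends only on $\nu$, $K$ and $Z$.

\section{Mean Field Limit of the Particle System}\label{sec:mf}

We use Sznitman's coupling \cite{Sz}. As in \cite{GLM}, its error is controlled by a law of large numbers in a space of paths.

\begin{theorem}\label{th:rate}
Let $w^i$ be i.i.d.\ with law $\nu$, and let $\bar Y^i=w^i+\bar\theta(w^i)$. Then
\[
\Big(\EE\,\E\,[Y^i-\bar Y^i]_q^m\Big)^{1/m}\lesssim N^{-1/2}.
\]
\end{theorem}

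\begin{proof}
For $u,v\in C_T$ let $g(u,v)=\cI[u-v+\bar\theta(u)-\bar\theta(v)]$, so that $\bar\theta(u)=\int g(u,v)\,\nu(\mathrm dv)$. Set
\[
R^i=\frac1N\sum_{j=1}^N\big(g(w^i,w^j)-\bar\theta(w^i)\big).
\]
Freeze the sample and put $D_i=\tn{Y^i-\bar Y^i}$. By \eqref{eq:lip},
\[
D_i\leq\frac18\Big(D_i+\frac1N\sum_jD_j\Big)+\tn{R^i}.
\]
Taking $L^m(\PP)$ norms, it suffices to bound $\tn{R^i}$ in $L^m(\PP)$.

Given $Z$ and $w^i$, the summands of $R^i$ with $j\neq i$ are independent and centred. Each $S_n^{I_k}$ is a Euclidean seminorm. Applying \eqref{eq:MZ} to these summands, and bounding the diagonal term directly, we get
\[
\big\|S_n^{I_k}(R^i)\big\|_{L^m(\PP\otimes\sP)}\lesssim N^{-1/2}\sup_{u,v}\big\|S_n^{I_k}(g(u,v))\big\|_m .
\]
By \eqref{eq:key} and \eqref{eq:levels}, the suprema are summable against $2^{n\delta}$. Now use \eqref{eq:dyadic}.
\end{proof}

\section{Path-by-Path Uniqueness}\label{sec:pbp}

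In this section $p=\infty$, and constants may depend on $\ell$ and $\|K\|$. As in \cite{Da,CG}, we compare an arbitrary solution with the adapted one. The perturbation now ranges over an infinite dimensional set. We control it by chaining, which works because a ball in $q$-variation has entropy exponent $q<2$.

\subsection{Differentiability of the Drift}

\begin{lemma}\label{lem:diff}
Let $\inn\psi\leq1$, $X=Z+\psi$ and $A=\sum_j\int_0^\cdot\nabla K_j(X_r)\dd r$. There exist $\alpha'<1$ and a random variable $L\geq1$, with all moments bounded independently of $\psi$, such that the following holds almost surely. For all $y\in C_T$ with $y_0=0$ and $[y]_q<\infty$, the series $\cI[\psi+y]$ converges and
\begin{gather}
\big[\cI[\psi+y]-\cI[\psi]\big]_q\leq L(1+[y]_q)^{\alpha'},\label{eq:sub}\\
\Big[\cI[\psi+y]-\cI[\psi]-\int_0^\cdot\mathrm dA\,y\Big]_q\leq L[y]_q^{1+\eps}.\label{eq:rem}
\end{gather}
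\end{lemma}

\begin{proof}
Fix $q/2<\alpha<\alpha'<1$. Let $\mathcal Y_R$ be the set of $y\in C_T$ with $y_0=0$ and $[y]_q\leq R$.

\emph{Step 1: entropy.} For $\eta<1/2$, each $y\in\mathcal Y_1$ is uniformly within $\eta$ of a step function with at most $n=\lceil\eta^{-q}\rceil+1$ steps. Round its values to a grid of mesh $\eta$ and its jump times to a grid of mesh $\eta^2/n$. This moves it by $O(\eta)$ in $L^2$, and leaves at most $(C/\eta)^{Cn}$ possibilities. So the logarithm of the $\eta$-covering number of $\mathcal Y_R$ in $L^2(0,T)$ is at most $C(R/\eta)^{2\alpha}$.

\emph{Step 2: a uniform bound.} Let $g(x,y)$ be smooth, with $g(x,0)=0$, and let $g(\cdot,y)$ have Fourier support in the same region as $K_j$. Suppose $|g|\leq g_0$ and $|\nabla_yg|\leq g_1$ for $|y|\leq R$, where $g_0\leq g_1R$. We claim that
\begin{equation}\label{eq:chain}
\Big\|\sup_{y\in\mathcal Y_R}\Big[\int_0^\cdot g(X_r,y_r)\dd r\Big]_q\Big\|_m\lesssim2^{3j\eps}\tau_j^{1/2}g_0^{1-\alpha}(g_1R)^\alpha .
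\end{equation}
This is clear for $j=0$. For $j\geq1$ it suffices to work on an interval $I=[s,t]$ with $|I|\leq\ell$. By lower semicontinuity of the $q$-variation, we may restrict $y$ to a countable $L^2$-dense subset containing $0$.

Define $h$ and $G_r(y)$ from $F_r(y)=g(X_r,y_r)$ as in the proof of Proposition \ref{prop:key}. By \eqref{eq:heat} and Bernstein's inequality,
\[
|G_r(y)|\lesssim g_0\big(\tau_j+2^j\E_{r-h}|\psi_r-\E_{r-h}\psi_r|\big).
\]
The right side does not depend on $y$. By \eqref{eq:delay} and \eqref{eq:JN}, its integral over $[s+h,t]$ has $L^m$ norm at most $Cg_0h^{1/2}$.

We measure $\mathcal M(y)=\int_s^\cdot(F_r(y)-G_r(y))\dd r$ in the Hilbert norm
\[
\|x\|_{\mathcal H}^2=\sum_n2^{4n\delta}S^I_n(x)^2,
\]
which dominates $[x]_{q;I}$ by \eqref{eq:dyadic}. If $\dot x$ is supported in an interval of length $h$, then $S_n^I(x)^2\leq(h\wedge2^{-n})\|\dot x\|_{L^2}^2$. Hence $\|x\|_{\mathcal H}\lesssim h^{1/2-2\delta}\|\dot x\|_{L^2}$.

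Split $I$ into consecutive blocks of length $h$. Apart from the first block, the contributions of the even blocks to $\mathcal M(y)-\mathcal M(y')$ are martingale differences in $\mathcal H$, and so are those of the odd blocks. The integrand is bounded by $4\min\{g_0,g_1|y_r-y'_r|\}$. By \eqref{eq:azuma}, $\mathcal M$ has sub-Gaussian increments for the distance
\[
Ch^{1/2-2\delta}\min\{g_0,\ g_1\|y-y'\|_{L^2}\}.
\]
Step 1 and Dudley's inequality \eqref{eq:dudley} now give
\[
\Big\|\sup_y\|\mathcal M(y)\|_{\mathcal H}\Big\|_m\lesssim h^{1/2-2\delta}g_0^{1-\alpha}(g_1R)^\alpha.
\]
Since $h^{1/2-2\delta}\leq2^{3j\eps}\tau_j^{1/2}$, this proves \eqref{eq:chain}.

\emph{Step 3: summation.} Put
\[
\Psi_j(y)=\int_0^\cdot\big(K_j(X_r+y_r)-K_j(X_r)\big)\dd r,\qquad\Theta_j(y)=\Psi_j(y)-\int_0^\cdot\nabla K_j(X_r)y_r\dd r .
\]
If $R\geq2^{-j}$, apply \eqref{eq:chain} to $\Psi_j$ with $g_0\asymp2^{-j\beta}$ and $g_1\asymp2^{j(1-\beta)}$. This gives
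\[
\Big\|\sup_{\mathcal Y_R}[\Psi_j]_q\Big\|_m\lesssim2^{-j(1+3\eps)}(2^jR)^\alpha .
\]
With \eqref{eq:qvar} and \eqref{eq:young}, it follows that $\|\sup_{\mathcal Y_R}[\Theta_j]_q\|_m\lesssim2^{-3j\eps}R$. If $R<2^{-j}$, apply \eqref{eq:chain} to $\Theta_j$ with $g_1\asymp2^{j(2-\beta)}R$ and $g_0=g_1R$. This gives the bound $2^{-3j\eps}R\cdot2^jR$. In both cases
\[
\Big\|\sup_{\mathcal Y_R}[\Theta_j]_q\Big\|_m\lesssim2^{-j\eps}R\,(1\wedge R^{2\eps}).
\]
We may therefore take $L$ to be a constant multiple of
\[
1+\sum_{k\geq0}2^{-k\alpha'}\sum_j\sup_{\mathcal Y_{2^k}}[\Psi_j]_q+\sum_{k\in\mathbf Z}2^{-k(1+\eps)}\sum_j\sup_{\mathcal Y_{2^k}}[\Theta_j]_q .\qedhere
\]
\end{proof}

\subsection{Uniqueness for a Fixed Path}

\begin{theorem}\label{th:pbpq}
Let $Y$ be the solution of Theorem \ref{th:fp}. For almost every $Z$, every $\tilde Y:\Omega\to C_T$ which satisfies \eqref{eq:sol} for $\PP$-a.e.\ $u$ and has $\EE[\tilde Y-w]_q<\infty$ equals $Y$, $\PP$-almost surely.
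\end{theorem}

\begin{proof}
Let $A(u,v)$ and $L(u,v)$ be given by Lemma \ref{lem:diff} for $\psi=Y(u)-Y(v)$, and put $\bar A(u)=\int A(u,v)\,\PP(\mathrm dv)$. Let $J(u)$ solve the Young equation $\mathrm dJ=\mathrm d\bar A\,J$ with $J_0=\mathrm{Id}$. Its inverse solves $\mathrm dJ^{-1}=-J^{-1}\mathrm d\bar A$. By \eqref{eq:qvar} and Lemma \ref{lem:emery}, the Picard maps of both equations contract $\tn\cdot$ for any given $m$, once $\ell$ is small. Hence
\[
\Lambda(u):=(1+[J(u)]_q)(1+[J(u)^{-1}]_q)
\]
has all moments bounded uniformly in $u$. By Fubini's theorem, for almost every $Z$ the functions $L$, $[A]_q$, $\Lambda$ and $[\theta]_q$ have all moments under $\PP\otimes\PP$, and \eqref{eq:sol}, \eqref{eq:sub} and \eqref{eq:rem} hold almost everywhere. Fix such a $Z$. All remaining norms are taken under $\PP$.

Let $y=\tilde Y-Y$ and $a_t(u)=[y(u)]_{q;[0,t]}$. By \eqref{eq:sub} and H\"older's inequality,
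\[
a_T(u)\leq\|L(u,\cdot)\|_{L^{1/(1-\alpha')}}\big(1+a_T(u)+\EE a_T\big)^{\alpha'},
\]
so $a_T$ has all moments. Put $D_t=\|a_t\|_{L^4}$ and $t_0=\sup\{t:D_t=0\}$. Suppose $t_0<T$. Then $0<D_t\to0$ as $t\downarrow t_0$.

Write $y(u)=\int\mathrm d\bar A(u)\,y(u)+\mathcal E(u)$. Applying \eqref{eq:rem} to $y(u)-y(v)$ stopped at time $t$, and using that $y$ vanishes on $[0,t_0]$, we find
\[
[\mathcal E(u)]_{q;[0,t]}\lesssim\int_\Omega\Big([A(u,v)]_{q;[t_0,t]}\,a_t(v)+L(u,v)\big(a_t(u)^{1+\eps}+a_t(v)^{1+\eps}\big)\Big)\PP(\mathrm dv).
\]
Variation of constants gives $y=J\int J^{-1}\mathrm d\mathcal E$. Hence, for $t_0\leq t'\leq t$,
\begin{equation}\label{eq:boot}
a_{t'}(u)\leq G(u)\,a_{t'}(u)^{1+\eps}+G_t(u)D_t ,
\end{equation}
where $G(u)=C\Lambda(u)\|L(u,\cdot)\|_{L^1}$ and
\[
G_t(u)=C\Lambda(u)\Big(\big\|[A(u,\cdot)]_{q;[t_0,t]}\big\|_{L^2}+\|L(u,\cdot)\|_{L^2}D_t^\eps\Big).
\]
Both $G$ and $G_T\geq G_t$ have all moments, and $\|G_t\|_{L^4}\to0$ as $t\downarrow t_0$.

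On the set where $G\,(3G_tD_t)^\eps\leq1/2$, inequality \eqref{eq:boot} prevents the continuous function $t'\mapsto a_{t'}$ from taking values in $(2G_tD_t,3G_tD_t]$. So $a_t\leq2G_tD_t$ there. By Markov's inequality, the complementary set has probability at most $CD_t^{16}$. Thus
\[
D_t\leq2\|G_t\|_{L^4}D_t+C\|a_T\|_{L^8}D_t^2 ,
\]
which is impossible for $t$ close to $t_0$.
\end{proof}

\section{Failure of the Mean Field Limit below the Threshold}\label{sec:sharp}

We now assume $\kappa<1$. We build a chain of particle types in which type $n$ amplifies any displacement of type $n+1$. Amplifying errors from scale to scale by central limit fluctuations is the mechanism of Hess-Childs and Rowan \cite{HR}. Here the kernel is autonomous, and the idiosyncratic noise supplies the randomness. Each type interacts with two others, which makes the construction work in dimension one as well.

By the modulus of continuity of fBm, there is $C_0$ such that the event
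\[
\mathcal G=\big\{|Z_t-Z_s|\leq C_0|t-s|^H(1+|\log|t-s||)^{1/2}\text{ for all }s,t\in[0,T]\big\}
\]
has probability at least $0.9$. We use nothing else about $Z$. Below, $n\geq n_0$ with $n_0$ large, and $2^{O(n)}$ denotes a quantity between $2^{-Cn}$ and $2^{Cn}$. We often drop the index $n$.

\subsection{One Step of Amplification}
Put $\lambda_n=2^{-n^2}$, $h_n=(2^{-n}\lambda_n)^{1/H}$ and $s_n=2^n\lambda_{n-1}=2^{3n-1}\lambda_n$. With $C_1$ a large constant, choose a period $\rho_n$, a number of steps $k_n$ and a radius $R_n$ from the first line of the table that applies.
\[
\begin{array}{l|c|c|c}
&\rho_n&k_n&R_n\\\hline
\kappa=\beta+\frac1H-\frac dp&4^{n+1}\lambda_n&2^{(7+3d)n}&2^{C_1n}\lambda_n\\[2pt]
\kappa=\beta+\frac1{2H}&4^{n+1}\lambda_n&\lceil4^{-n}/h_n\rceil&C_1\\[2pt]
\kappa=\beta+\frac1{2H}+\frac d2-\frac dp&1&\lceil4^{-n}/h_n\rceil&C_1
\end{array}
\]
If the third line is used, then $Hd<1$. Set $\varpi=(\lambda/\rho)^d$ and $b=s/\sqrt{k\varpi}$. In every case $k\varpi\geq2^{7n}$, and so $b\leq2^{-n/2}\lambda$. The intervals $I_n=[k_nh_n,2k_nh_n]$ are disjoint, and $I_{n+1}$ precedes $I_n$. Divide $I_n$ into $k_n$ steps of length $h_n$.

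Take an integer $M>|\beta|$ and $\Psi=\partial_1^M\varphi\neq0$, where $\varphi$ is smooth and compactly supported in the unit ball. Define
\[
f_n(y)=\frac bh\sum_{z\in\rho\mathbf Z^d,\ |z|\leq R}\Psi\Big(\frac{y-z}\lambda\Big).
\]
Moving $M$ derivatives onto or off the Littlewood--Paley kernel shows that the $j$-th block of $f_n$ has $L^p$ norm at most $C(b/h)(\lambda R/\rho)^{d/p}\min\{2^j\lambda,(2^j\lambda)^{-1}\}^M$. Since $b/h=2^{O(n)}\lambda^{1-1/H}(k\varpi)^{-1/2}$, each line of the table gives
\begin{equation}\label{eq:fn}
\|f_n\|_{\mathcal B^\beta_{p,\infty}}\lesssim\frac bh\,\lambda^{-\beta}\Big(\frac{\lambda R}\rho\Big)^{d/p}=2^{O(n)}\lambda_n^{1-\kappa}.
\end{equation}

Let $U_{n,i}$ be independent and uniform on $[0,\rho_n]^d$. For $x\in\R$, consider the scalar equation on $I_n$, started from zero,
\begin{equation}\label{eq:step}
\dot\theta_t=f_n\big(Z_t+U_{n,i}+(\theta_t-x\mathbf 1_{\{i\text{ even}\}})e_1\big)\qquad\text{for $t$ in the $i$-th step}.
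\end{equation}
In this section $1/q=1/2+H/4$.

\begin{lemma}\label{lem:amp}
Fix a path $Z$ in $\mathcal G$. Let $|x|,|x'|\leq2^{7n}\lambda_n$ and $9\lambda_n\leq|x-x'|\leq\rho_n/2$. With probability at least $1-Cn^{-2}$ over $U$, the corresponding solutions $\theta,\theta'$ are bounded by $2^{7n-1}\lambda_n$, have $q$-variation at most $1/2$, and satisfy
\[
10\lambda_{n-1}\leq|\theta-\theta'|\leq\rho_{n-1}/4\qquad\text{at the end of }I_n .
\]
\end{lemma}

\begin{proof}
By the choice of $R$, we may replace $f_n$ by the full periodic sum, since this changes nothing while the asserted uniform bound holds. Let $V_i\in\R^d/\rho\mathbf Z^d$ be the argument of $f_n$ at the start of step $i$. It is uniform and independent of the earlier steps. The increment of $\theta$ over this step is $g_i(V_i)$, where $g_i$ is deterministic and does not depend on $x$.

During one step $Z$ moves by $O(n2^{-n}\lambda)$ and $\theta$ by $O(b)$, and both are $o(\lambda)$. So $g_i$ is supported in the ball of radius $2\lambda$, and $g_i=b\Psi(\cdot/\lambda)+o(b)$ there. Freezing $\theta$ during the step changes $g_i$ by $O(b^2/\lambda)$ and produces a function of mean zero. Writing $\mathbf E$ for expectation over $U$, we obtain
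\[
|g_i|\lesssim b,\qquad\mathbf Eg_i(V_i)^2\asymp\varpi b^2,\qquad|\mathbf Eg_i(V_i)|\lesssim\varpi b^2/\lambda .
\]

The increments of $\theta$ are independent. Their variances sum to $O(s^2)$, and the moduli of their means sum to $O(s^2/\lambda)=O(2^{6n}\lambda)$. Kolmogorov's maximal inequality gives the uniform bound, outside an event of probability $O(4^{-n})$.

The same estimates give $\mathbf ES_l^{I_n}(\theta)^2\leq2^{O(n)}\lambda^2$ for all $l$. Here incomplete steps contribute $O(s^2)$, since $\theta$ has total variation $O(b)$ in step $i$ and is constant there unless $|V_i|\leq2\lambda$. Also $S_l^{I_n}(\theta)\leq2^{-l/2}\lambda/h$. By \eqref{eq:dyadic},
\[
\mathbf E[\theta]_q\leq2^{O(n)}\lambda h^{-H/2}=2^{O(n)}\lambda^{1/2},
\]
and Markov's inequality gives the bound on the variation. The same applies to $\theta'$.

Let $\Delta_i$ be the value of $\theta-\theta'$ after $i$ steps. This is a martingale, because $V_i$ and $V_i'$ are both uniform given the past. Its increments have conditional second moments $O(\varpi b^2)$ and fourth moments $O(\varpi b^4)$. Since $s/\rho_{n-1}\leq2^{-n}$, Chebyshev's inequality gives the upper bound on $|\Delta_k|$.

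For the lower bound, note that
\[
V_i-V'_i=\big(\Delta_{i-1}-(x-x')\mathbf 1_{\{i\text{ even}\}}\big)e_1 .
\]
The number $x-x'$ is at distance at least $9\lambda$ from $\rho\mathbf Z$, and $\Delta$ changes by $o(\lambda)$ in a step. So in at least one of any two consecutive steps, $V_i$ and $V_i'$ are more than $4\lambda$ apart. In such a step $g_i(V_i)g_i(V_i')=0$. Any two consecutive steps therefore contribute conditional variance comparable to $\varpi b^2$.

Put $i_l=k-\lfloor kn^{-4l}\rfloor$ for $0\leq l\leq l_*:=\lceil C\log n\rceil$. Then $k\varpi n^{-4l_*}\geq1$. Given the first $i_l$ steps, $\Delta_{i_{l+1}}-\Delta_{i_l}$ has variance comparable to $s^2n^{-4l}$. By the Burkholder--Rosenthal inequality, its fourth moment is $O(s^4n^{-8l})$. The Paley--Zygmund inequality then shows, whatever the value of $\Delta_{i_l}$, that
\[
|\Delta_{i_{l+1}}|\geq c\,sn^{-2l}
\]
with conditional probability at least some $c>0$. For $C$ large, this occurs for some $l<l_*$ with probability at least $1-n^{-2}$. By Chebyshev's inequality, $|\Delta_k-\Delta_{i_{l+1}}|\leq\frac c2sn^{-2l}$ for all $l<l_*$, outside an event of probability $O(l_*n^{-4})$. Hence $|\Delta_k|\geq\frac c2sn^{-2l_*}\geq10\lambda_{n-1}$.
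\end{proof}

\subsection{The Chain}
Let $(a_n)_{n\geq0}$ be distinct integers whose differences $a_n-a_{n'}$, $n\neq n'$, are all distinct. The greedy construction gives $0\leq a_n\lesssim1+n^3$. For a large constant $L$, put $P_n=10La_ne_1$. Give mass $\mathsf m_0=1/2$ to type $0$ and mass $\mathsf m_n=2^{n_0-n-2}$ to each type $n\geq n_0$. Define
\[
K=e_1\sum_{n\geq n_0}\Big(\mathsf m_{n+1}^{-1}f_n(\,\cdot-P_n+P_{n+1}-Le_1)+\mathsf m_0^{-1}f_n(\,\cdot-P_n+P_0-2Le_1)\Big).
\]
The sum is locally finite, so $K$ is smooth. By \eqref{eq:fn} and $\kappa<1$, it converges in $\mathcal B^\beta_{p,\infty}$.

Let $w_0=P_0$ and $w_n=P_n+\omega_n$. Here $\omega_n$ vanishes outside $I_n$, equals $Le_1+U_{n,i}$ on even steps, and equals $2Le_1+U_{n,i}$ on odd steps. Consider $Y_n=w_n+\theta_ne_1$ with all $|\theta_n|\leq1$, and $Z$ in $\mathcal G$. If $L$ is large, the distinct differences ensure that the two summands of $K$ with index $n$ are felt only by the ordered pairs $(n,n+1)$ and $(n,0)$, and only during $I_n$. Type $0$ is then at rest. The equation of type $n$ is \eqref{eq:step}, with $x$ the final value of $\theta_{n+1}$.

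Finally, we make $\omega_n$ smooth and supported in $I_n$, by interpolating between its successive values on a set of very small measure. Since $f_n$ is bounded and Lipschitz, Gr\"onwall's lemma allows us to do this while changing $\theta_n$ by at most $\lambda_n$ in total variation, uniformly in $x$, $U$ and $Z$. The conclusion of Lemma \ref{lem:amp} at level $n$ then still implies its hypothesis at level $n-1$, and $[\theta_n]_q\leq1$. Set $\nu=\sum_n\mathsf m_n\delta_{w_n}$. This law has all moments finite.

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
Well-posedness and \eqref{eq:stab} are contained in Theorem \ref{th:fp}. For \eqref{eq:dob}, realise $(w,w')$ as an optimal coupling of $\nu$ and $\nu'$. Use $(Y,Y')$ as a coupling of $\mu$ and $\mu'$, and integrate \eqref{eq:stab} in $u$. This works for either cost.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mf}]
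The first part is Theorem \ref{th:main} with $\nu'=\nu^N$, and \eqref{eq:rate} is Theorem \ref{th:rate}. Taking $m=4$, the Borel--Cantelli lemma gives $N^{-1}\sum_i\|Y^i-\bar Y^i\|_\infty\to0$ almost surely. Given $Z$, the $\bar Y^i$ are i.i.d.\ with law $\mu$, so their empirical measure converges weakly to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pbp}]
Apply Theorem \ref{th:pbpq} along a sequence $\eps\downarrow0$, for which $q\uparrow2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Take $K$ and $\nu$ from Section \ref{sec:sharp}. For $n_1>n_0$, define two modifications of $\nu$. In both, move the mass of all types beyond $n_1$ to the constant path $P_1$. Replace $w_{n_1}$ by the constant path $P_{n_1}$ in the first, and by $P_{n_1}+9\lambda_{n_1-1}e_1$ in the second. These constant paths feel no drift. Both measures are empirical measures of $1/\mathsf m_{n_1}$ points, and both converge to $\nu$ as $n_1\to\infty$.

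Apply Lemma \ref{lem:amp} successively for $n=n_1-1,\dots,n_0$. At each level, $x$ and $x'$ are independent of $(U_{n,i})_i$. Let $E_{n_1}$ be the event that $Z$ is in $\mathcal G$ and every level succeeds. Its probability over $(U,Z)$ is at least $0.8$ if $n_0$ is large. By Fatou's lemma, we can fix $U$ so that $\sP(E_{n_1})\geq1/2$ for infinitely many $n_1$.

On $E_{n_1}$, the paths constructed are the classical solutions of the two particle systems. The positions of type $n_0$ at time $T$ differ by at least $9\lambda_{n_0-1}$. This type has mass $1/4$ and stays far from all others, which proves (i).

With probability at least $1/2$, infinitely many $E_{n_1}$ occur. For each $n$, the derivatives of $\theta_n$ and $\theta_n'$ are bounded independently of $n_1$. The Arzel\`a--Ascoli theorem and a diagonal argument give limits along a common subsequence. Each type interacts with only two others, so both limits solve \eqref{eq:MKV} classically for the law $\nu$. They differ in type $n_0$ and inherit the bound on the $q$-variation. This proves (ii).
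\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
The Fourier transform of $K$ is smooth away from the origin \cite[Thm.~7.1.18]{Ho}. So $K_1$ is a Schwartz function, and $K_j=2^{-(j-1)\sigma}K_1(2^{j-1}\cdot)$ for $j\geq1$. The block $K_0$ is bounded, because $K$ is the sum of a compactly supported distribution and a bounded function. Thus $K\in\BB_p^{\sigma+d/p}$ for every $p$. Take $p=2$ for the first claim and $p=\infty$ for the second.
\end{proof}

\section{Applications}\label{sec:appl}

For the standard singular kernels, Corollary \ref{cor:hom} gives the following strict upper bounds on $H$.
\[
\begin{array}{l|c|c|c|c}
\text{Kernel}&\sigma&\text{\cite{HM}}&\text{Theorem \ref{th:pbp}}&\text{Theorems \ref{th:main}, \ref{th:mf}}\\\hline
\text{Biot--Savart, }d=2&-1&1/6&1/4&1/2\\
\text{Coulomb, }d\geq2&1-d&1/(2d+2)&1/(2d)&1/d\\
\text{Dirac}&-d&1/(2d+4)&1/(2d+2)&1/(d+2)
\end{array}
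\]
For $\sigma\geq1-d$ our condition is $H<1/(1-\sigma)$, which is the whole range in which the noise dominates the drift under scaling.

The same proofs apply to the model of \cite{GLM}, in which each particle has its own fBm and the kernel is not shifted.

\begin{proposition}\label{prop:idio}
Let $\kappa>1$ and $K\in\BB^\beta_p$, and let $(w^i,Z^i)$ be independent copies of $(w,Z)$. The equations
\[
Y^i=w^i+Z^i+\frac1N\sum_{j\neq i}\int_0^\cdot K(Y^i_r-Y^j_r)\dd r,\qquad\bar Y=w+Z+\int_0^\cdot\big(K*\cL(\bar Y_r)\big)(\bar Y_r)\dd r
\]
have unique solutions whose drifts are admissible as in Definition \ref{def:sol}, and \eqref{eq:rate} holds. Here $\cL$ is the law with respect to both $w$ and $Z$.
\end{proposition}

\begin{proof}
In the joint filtration, $Z^i-Z^j$ has the two properties listed in the Notations. So Proposition \ref{prop:lip} holds for the operator $\cI$ built from it, and the proof of Theorem \ref{th:fp} solves the particle system.

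The second equation is understood as the fixed point problem for
\[
\Phi\theta(u)=\int_\Omega\hat\E\,\cI\big[w(u)-w(v)+\theta(u)-\hat\theta(v)\big]\,\PP(\mathrm dv).
\]
Here $\hat\theta$ is $\theta$ evaluated on an independent copy $\hat Z$, the operator $\cI$ is built from $Z-\hat Z$, and $\hat\E$ integrates over $\hat Z$. The map $\hat\E$ commutes with the conditional expectations, and it increases neither $\inn\cdot$ nor $\tn\cdot$. So $\Phi$ is again a contraction on $\mathcal A$.

In the proof of Theorem \ref{th:rate}, the summands with $j\neq i$ are now independent and centred given $(w^i,Z^i)$. The missing diagonal term contributes $O(1/N)$. The rest of the proof is unchanged.
\end{proof}

\appendix
\section{Standard Inequalities}\label{app}

\subsection{Frequency Localised Functions}
If $\hat f$ is supported in $\{|\zeta|\leq2^{j+1}\}$, then Bernstein's inequality reads $\|\nabla^if\|_{L^r}\lesssim2^{j(i+d/p-d/r)}\|f\|_{L^p}$ for $r\geq p$. If $\hat f$ also vanishes on $\{|\zeta|<2^{j-1}\}$, then
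\begin{equation}\label{eq:heat}
\|P_{s,t}f\|_{L^\infty}\lesssim\exp\big(-c4^j(t-s)^{2H}\big)\|f\|_{L^\infty}.
\end{equation}
See \cite[Lemmas 2.1 and 2.4]{BCD}.

\subsection{Paths of Finite Variation}
For $q<2$ and continuous paths, Young's inequality \cite[Ch.~6]{FV} states that
\begin{equation}\label{eq:young}
\Big[\int\mathrm dA\,y\Big]_{q;[a,b]}\lesssim\big(|y_a|+[y]_{q;[a,b]}\big)[A]_{q;[a,b]} .
\end{equation}
For continuous $x$ and $1\leq q<2$,
\begin{equation}\label{eq:dyadic}
[x]_{q;I}\leq2\sum_{n\geq0}2^{n(1/q-1/2)}S_n^I(x).
\end{equation}
To see this, write each interval of a partition as a union of dyadic subintervals of $I$, with at most two from each generation. Then apply Minkowski's inequality, followed by H\"older's inequality within each generation.

\subsection{Probabilistic Estimates}
Let $V$ be continuous, adapted and integrable, with $\E_s|V_t-V_s|\leq c$ for all $a\leq s\leq t\leq b$. The John--Nirenberg inequality (\cite{LeJN}, \cite[Prop.~3.2]{BDG}) gives
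\begin{equation}\label{eq:JN}
\Big\|\sup_{t\in[a,b]}|V_t-V_a|\Big\|_{m|a}\leq C_mc .
\end{equation}
Independent centred random variables in a Hilbert space satisfy, for $m\geq2$ \cite{LT},
\begin{equation}\label{eq:MZ}
\Big\|\sum_kX_k\Big\|_m\leq C_m\Big(\sum_k\|X_k\|_m^2\Big)^{1/2}.
\end{equation}
Martingale differences in a Hilbert space with $|X_k|\leq c_k$ satisfy \cite[Thm.~3.5]{Pin}
\begin{equation}\label{eq:azuma}
\sP\Big(\Big|\sum_kX_k\Big|\geq x\Big)\leq2\exp\Big(-\frac{x^2}{2\sum_kc_k^2}\Big).
\end{equation}
Finally, let $\mathcal M$ be a Hilbert space valued process indexed by a countable pseudometric space, with distance $\varrho$, diameter $D$ and covering numbers $\mathcal N(\eta)$. If $\sP(|\mathcal M(y)-\mathcal M(y')|>x\varrho(y,y'))\leq Ce^{-x^2}$ for all $x>0$, then Dudley's inequality \cite[Ch.~11]{LT} gives
\begin{equation}\label{eq:dudley}
\Big\|\sup_{y,y'}|\mathcal M(y)-\mathcal M(y')|\Big\|_m\lesssim_m\int_0^D\sqrt{\log(1+\mathcal N(\eta))}\dd\eta .
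\end{equation}

\end{document}
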